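# Phase locking in random neuronal networks at every supercritical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete neuronal network of Terman, Ahn, Wang and Just, with firing threshold one and refractory period $p$, on the random digraph $D(n,c/n)$. Just and Ahn proved that for $c>p+1$ the attractor has bounded length and the transient has at most polynomial length. They conjectured that the attractor bound holds for every $c>1$, and asked for the true order of the transient. We prove the conjecture for every $p$ and show that the transient has length $\Theta(\log n)$ for every $c>1$. We also show that the attractor bound fails, for every $c>1$, when the refractory periods vary sufficiently.

## 1. Introduction

Each vertex $v$ of a digraph has a refractory period $p_v\ge1$ and a state $s_v(t)\in\{0,\dots,p_v\}$. It *fires* in state $0$ and is *ready* in state $p_v$. All vertices update simultaneously:

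- If $v$ is not ready, its state increases by one.
- If $v$ is ready at time $t$ and an in-neighbour fires at time $t$, then $v$ is *triggered* at time $t$ and fires at time $t+1$.
- Otherwise $v$ stays ready, and we say that it *pauses* at time $t$.

This is a directed version of the Greenberg–Hastings automaton [5]. It is the threshold-one case of the model derived from differential equations in [9]. Let $\tau$ and $\alpha$ be the lengths of the transient and of the attractor, that is, the preperiod and the period of the trajectory.

Our digraph is $D=D(n,c/n)$, in which each arc is present independently with probability $c/n$. We write *whp* for "with probability tending to one" and $O_P(1)$ for a tight sequence.

### Previous results

Just, Ahn and Terman [7] treated large mean degree. To my knowledge, the best results for fixed $c$ are those of Just and Ahn [6, Theorems 1–3]. For uniform initial states and $p_v\equiv p$, they read as follows.

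- If $c<1$, then $\alpha=O_P(1)$ and $\tau$ has order $\log n$.
- If $c>1$, then $\tau$ has order at least $\log n$. If also $p=1$, then $\alpha>1$ whp.
- If $c>p+1$, then $\alpha=O_P(1)$ and $\tau\le n^{O(1)}$.

Section 7 of [6] lists four problems for the supercritical phase:

1. Can $c>p+1$ be replaced by $c>1$, as conjectured there?
2. What is the order of $\tau$?
3. Does $\alpha>1$ hold whp for general refractory periods?
4. Do the upper bounds hold for unequal refractory periods?

Related work concerns undirected graphs. Gravner, Lyu and Sivakoff [4] analyse the three-state automaton through a monotone comparison process, and Bello and Sivakoff [1] study regular trees.

### New results

**Theorem 1.** Fix $p\ge1$ and $c>1$, and let $p_v\equiv p$. Let the initial states be i.i.d. and independent of $D$, with a fixed law giving positive probability to both $0$ and $p$. There are constants $\gamma,C>0$ such that the following hold.

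(a) Whp $\gamma\log n\le\tau\le C\log n$.

(b) Whp every vertex reachable from the giant strong component fires exactly once every $p+1$ steps from time $C\log n$ on. In particular, $p+1$ divides $\alpha$.

(c) $\alpha=O_P(1)$.

(d) For every $\varepsilon>0$ there is a constant $T$ such that whp all but $\varepsilon n$ vertices either never pause or never fire from time $T$ on.

This solves Problems 1 and 2, and Problem 3 for equal refractory periods. It also rules out macroscopic amplification of small perturbations, a form of the *decoherence* asked about in [6].

**Corollary 2.** Let two initial configurations each be distributed as in Theorem 1, be jointly independent of $D$, and differ at $o(n)$ vertices. Then the maximum over all times of the Hamming distance between their trajectories is $o(n)$ in probability.

*Proof.* Out-neighbourhoods of fixed radius have bounded expected size. So only $o(n)$ vertices, in probability, have different trajectories up to time $T+p$. Any other vertex that satisfies (d) in both runs has the same trajectory for ever. Now let $\varepsilon\to0$. ∎

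Problem 4 has a negative answer, already for refractory periods in $\{1,2,3\}$.

**Theorem 3.** Let the $p_v$ be i.i.d. uniform on $\{p_*,\dots,p^*\}$, where $p^*\ge2p_*+1$, and let the initial state be uniform.

(a) For every $c>1$, $\ \inf_M\liminf_n\mathbb P(\alpha>M)>0$.

(b) If $c>(p_*+1)(p^*-p_*+1)$, there is $\gamma>0$ such that whp $\alpha\ge n^\gamma$ and $\tau\ge n^\gamma$.

We do not address the critical window. In particular, the question in [6] of whether $\alpha$ and $\tau$ can both be superpolynomial remains open.

### Method

The condition $c>p+1$ in [6] guarantees that the initial state already contains a cycle that never pauses. For smaller $c$ the dynamics must create such cycles.

We first prove locking on the limiting tree (Section 3). We then transfer it to most of the active part of $D$ (Section 4) and show that the remaining part is subcritical (Section 5). Times of order $\log n$ lie beyond the tree approximation. We reach them by leaving some arcs out of locked vertices unexposed while the dynamics runs (Section 6).

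### Standard facts

Let $\rho\in(0,1)$ solve $1-\rho=e^{-c\rho}$. Then $ce^{-c\rho}<1$. Whp $D$ has a strong component with $(\rho^2+o(1))n$ vertices [8], and all degrees are at most $\log n$.

We also use the *local law of large numbers*. For any property of in-neighbourhoods of fixed radius, marked with initial states, the proportion of vertices having it converges in probability to its probability on the Poisson$(c)$ Galton–Watson tree. The same holds within any fixed vertex set of linear size.

Paths, walks and cycles are directed. An *in-tree* is a rooted tree with all arcs directed towards the root.

## 2. Counting pauses

Until Section 7, let $p_v\equiv p$ and $\kappa=p+1$. Congruences are modulo $\kappa$. Let $N_v[r,t]$ be the number of pauses of $v$ at times $r,\dots,t$.

The *phase* of $v$ is $\phi_v(t)=t+p-s_v(t)\bmod\kappa$, the residue of its next ready time. It increases by one at each pause and is otherwise constant. Hence
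$$
\text{if $v$ pauses at a time $r<t$ with $r\equiv\phi_v(t)$, then }N_v[r,t]\ge\kappa. \tag{1}
$$

The *slack* $w_{uv}(t)\in\{0,\dots,p\}$ of an arc $u\to v$ is the residue of $\phi_u(t)-\phi_v(t)+1$. The arc is *tight* if its slack is zero. When $v$ is ready, the arc is tight exactly when $u$ fires. A walk is tight if all its arcs are.

Part (i) of the next lemma sharpens an observation in [6, §5.4]. It is a one-sided analogue of the path integrals in [4].

**Lemma 4.**

(i) For every arc $u\to v$ and $r\le t$, $\ N_v[r,t]\le w_{uv}(r)+N_u[r,t-1]\le p+N_u[r,t]$.

(ii) If a walk of length $\ell$ from $u$ to $v$ is tight at time $r$, then $N_v[r,t]\le N_u[r,t]$ for all $t$, and $N_v[r,r+\ell-1]=0$.

(iii) If $v$ fires at time $t$, there is a walk $v_0\to\dots\to v_t=v$ in which $v_r$ fires at time $r$. It satisfies $N_v[t,t']\le N_{v_r}[r,t']$ for $r\le t\le t'$.

(iv) If $v$ has an in-neighbour and pauses at a time $t\ge2p$, then some in-neighbour pauses at time $t-1$.

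*Proof.* If $v$ pauses at time $t$, then $w_{uv}(t)\ge1$. So the integer
$$w_{uv}(t)-\mathbf 1\{v\text{ pauses at }t\}+\mathbf 1\{u\text{ pauses at }t\}$$
is nonnegative, and is therefore at least its residue $w_{uv}(t+1)$. Summing gives
$$N_v[r,t-1]+w_{uv}(t)\le w_{uv}(r)+N_u[r,t-1],$$
which implies (i). Iterating (i) gives (ii). For (iii), follow triggers backwards and note that $v_r\to v_{r+1}$ is tight at time $r$.

For (iv), suppose first that $v$ last fired at a time $r\ge1$, triggered by $u$. Then $u$ is ready at time $r+p-1$. It does not fire in $[r+p,t]$, because $v$ pauses throughout that interval. So $u$ pauses at time $t-1$. If instead $v$ has not fired in $[1,t]$, then no in-neighbour fires in $[p,t]$, and all of them pause at time $t-1$. ∎

An initially ready vertex whose only in-neighbour is $u$ fires exactly one step after each firing of $u$. We call it a *delay vertex*.

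## 3. Locking on the tree

Consider a Poisson$(c)$ Galton–Watson tree with root $o$, arcs from children to parents, and i.i.d. initial states. The trajectory of a vertex depends only on its own subtree. Call a vertex *live* if this subtree is infinite. Other vertices eventually stop firing.

Let $f_t=\mathbb P(o\text{ fires at time }t)$.

**Lemma 5.** $\inf_t f_t>0$.

*Proof.* A firing leaf followed by $t$ delay vertices shows that $f_t>0$.

Let $t\ge p$. If some child fires at time $t$ and no child fires in $[t-p,t-1]$, then $o$ fires at time $t+1$. A child fires at most once in $[t-p,t]$, so Poisson thinning gives
$$f_{t+1}\ge(1-e^{-cf_t})\exp\bigl(-c(f_{t-1}+\dots+f_{t-p})\bigr).$$
The sum in the exponent is at most $1$. Hence $f_{t+1}\ge hf_t$ with $h=(1-e^{-c})e^{-c}$. For $t\ge2p$ the sum is therefore at most $ph^{-p}f_t$.

Since $c>1$, there is $x>0$ such that $f_{t+1}\ge f_t$ whenever $t\ge 2p$ and $f_t\le x$. Thus $f_t\ge\min(f_{2p},hx)$ for all $t\ge2p$. ∎

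Write $\mathbb P^*$ and $\mathbb E^*$ for conditioning on $o$ being live.

**Proposition 6.** $\mathbb E^*N_o[0,\infty)<\infty$.

*Proof.* The probability that $o$ fires at time $t$ without being live tends to zero. By Lemma 5 there are $f>0$ and $t_0\ge2p$ with $\mathbb P^*(o\text{ fires at }t)\ge f$ for all $t\ge t_0$. Choose $d$ with $d(1-f)^{d-1}\le1/2$. Let $G$ be the event that $o$ has exactly $d$ children, all of them live. Given $G$, their subtrees are independent with law $\mathbb P^*$.

Fix a horizon $H$, and put $N_v=N_v[0,H]$ and $m=\mathbb E^*N_o$. If $o$ pauses at a time $t\ge t_0$, then by Lemma 4(iv) one child pauses at time $t-1$, and the other children do not fire at time $t$. Summing over $t$,
$$\mathbb E(N_o\mid G)\le t_0+d(1-f)^{d-1}m\le t_0+m/2 .$$

Let $u$ be the first live child of $o$. Its subtree has law $\mathbb P^*$, both under $\mathbb P^*$ and given $G$. By Lemma 4(i), $p+N_u-N_o\ge0$. Therefore
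$$p=\mathbb E^*(p+N_u-N_o)\ge\mathbb P^*(G)\,(p+m/2-t_0).$$
This bounds $m$ independently of $H$. ∎

### Choice of constants

Since $ce^{-c\rho}<1$, we can fix $y>0$ with $e^{-c\rho}(e^{cy}-1)<y$. Fix any sufficiently small $\eta>0$ and put $q=e^{-c(\rho-\eta)}$. Then for some $z>1$,
$$z\bigl[(3c+1)\eta+(q+\eta)(e^{cy}-1)\bigr]\le y. \tag{2}$$
In particular, $cq<1$. By Proposition 6 we can fix a positive multiple $T$ of $\kappa$ such that
$$\rho_T:=\mathbb P(N_o[T,\infty)=0)>\rho-\eta,\qquad\mathbb P(\text{height}\ge T)<\rho+\eta. \tag{3}$$

### Beacons

For $0\le j\le p$, a *perfect $j$-beacon* is a vertex that fires exactly at the times $T+j,\ T+j+\kappa,\ T+j+2\kappa,\dots$. An arc from such a vertex is invisible to the dynamics before time $T$.

The probability $\beta_j$ that $o$ is a perfect $j$-beacon is positive. Indeed, by Proposition 6 and the use of delay vertices, there is $t'$ such that with positive probability a vertex fires at all times $t\equiv p$ with $t\ge t'$. Give an initially firing root one such child. For each earlier time $t\equiv p$, give it a further child that fires at time $t$. This root fires exactly at the multiples of $\kappa$. Now append $T+j$ delay vertices.

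Call an arc *finally tight* if it is tight at all large times. By Proposition 6, almost surely every live vertex receives a finally tight arc from a live child.

**Lemma 7.** Almost surely, if $o$ is live, there is a finally tight path of positive length from a perfect beacon to $o$.

*Proof.* Call $v$ *steady* if $N_v[T,\infty)=0$, and *calm* if $N_v[T,\infty)\le p$. A vertex with a steady child is calm.

Consider paths $v_\ell\to\dots\to v_0=o$ in which no $v_i$ with $i<\ell$ has a steady child other than $v_{i+1}$. Their expected number is $(ce^{-c\rho_T})^\ell\le(cq)^\ell$, which tends to zero. The same applies in every subtree. So almost surely every infinite ray contains infinitely many calm vertices.

Reveal the trajectory of $o$. Then repeatedly reveal the trajectories of the children of the current vertex, and move to the first live child whose arc is finally tight. Being live, calm or finally tight can be read off from trajectories. So at each step the subtree of the current vertex is conditioned only on the trajectory of that vertex. Trajectories are almost surely eventually periodic, and thus take countably many values.

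Suppose the current vertex $v$ is calm, with final phase $j$. By (1), it never pauses at a time $t\ge T$ with $t\equiv j$. Adding perfect $j$-beacons as children therefore leaves its trajectory unchanged. Unconditionally, the number of such children is Poisson$(c\beta_j)$, independently of the other children and of $s_v(0)$. Hence the conditional probability that $v$ has such a child is at least $1-e^{-c\beta_j}$. The arc from such a child is finally tight.

We visit infinitely many calm vertices, so the conditional Borel–Cantelli lemma finishes the proof. ∎

We now truncate at a time $S\ge T+\kappa$. The following definitions apply both to the tree and to $D$.

- A *$j$-beacon* is a vertex whose firing times in $[0,S]$ are those of a perfect $j$-beacon.
- A *port* of $v$ is an arc $w\to x$ that is tight at time $S$, such that $w$ is a beacon and $x$ has a *connecting path* to $v$. A connecting path has length between $0$ and $S$, is tight at time $S$, and has no arc whose tail is a beacon.

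These notions depend only on in-neighbourhoods of bounded radius.

**Lemma 8.** There is $b>0$ such that for every $\varepsilon>0$, all sufficiently large $S$, and all $j$,
$$\begin{aligned}
&\mathbb P(o\text{ has no port}\mid o\text{ is a $j$-beacon})<\varepsilon,\\
&\mathbb P(o\text{ has at least two ports}\mid o\text{ is a $j$-beacon})>4b,\\
&\mathbb P(o\text{ has a port and }N_o[T,S-1]=0)>\rho_T-\varepsilon.
\end{aligned}$$

*Proof.* A shortest path as in Lemma 7 gives a port for all large $S$. As $S\to\infty$, the events that $o$ is a $j$-beacon decrease to the event that it is a perfect one. Perfect beacons and steady vertices are live. This proves the first and third bounds.

For the second, let $o$ be initially ready and have three children. One fires only at time $T+j-1$, and the other two are perfect beacons of type $j-1\bmod\kappa$. This event has positive probability, and on it $o$ is a perfect $j$-beacon with two ports for all large $S$. ∎

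## 4. Locked vertices in the finite digraph

Put $L=\lceil\log^2n\rceil$. A *certificate* for $v$ is a walk of length $L$ that ends at $v$ and is tight at time $S$. By Lemma 4(ii), a vertex with a certificate does not pause in $[S,L]$.

For $B\subseteq[n]$, let $F(B)$ be the set of vertices that do not pause in $[T,S-1]$ and have a certificate avoiding $B$. Put $F=F(\emptyset)$. No vertex of $F$ pauses in $[T,L]$.

**Proposition 9.** There are constants $S$ and $\varepsilon,\delta>0$ such that whp the following hold.

(a) $|F(B)|\ge(\rho-\eta)n$ for every $B$ with $|B|\le n^{1/4}$.

(b) Let $R$ be the set of beacons with label at most $\varepsilon n$. Let $W_j^*$ be the set of $j$-beacons in $R$ that have a certificate none of whose arcs has its tail in $R$. Then $|W_j^*|\ge\delta n$ for every $j$.

*Proof.* Choose $\varepsilon<b/8$ with $(\rho_T-\varepsilon)(1-4\varepsilon/b)>\rho-\eta$. Then choose $S$ by Lemma 8. Let $W_j$ be the set of $j$-beacons.

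**Conditioning.** Condition on the trajectory up to time $S$, on all arcs whose tails are not beacons, and on the number of arcs from each $W_j$ to each vertex $x$. Replacing one $j$-beacon by another as the tail of an arc does not change the trajectory up to time $S$. So the sets of in-neighbours of $x$ in $W_j$ are independent uniform subsets of $W_j\setminus\{x\}$ of the given sizes. List each set in random order. A port is now a known position in a list, with an unknown entry.

For each $v$, choose two of its ports, or all of them if it has fewer, and choose connecting paths for them. Let $Q(v)$ consist of $v$ and these paths. Then $|Q(v)|\le2S+1$. By the degree bound and the local law of large numbers, we may assume that:

- each vertex lies in at most $n^{o(1)}$ sets $Q(v)$;
- each $W_j$ has linear size, and linearly many of its members lie in $R$ and have a port;
- in each $W_j$, a proportion at most $2\varepsilon$ lie in $R$ or have no port, and a proportion at least $2b$ lie outside $R$ and have two ports;
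- at least $(\rho_T-\varepsilon)n$ vertices have a port and do not pause in $[T,S-1]$.

**Exploration.** Let $v$ have a port. Put one of its chosen ports on a stack and mark $Q(v)$ as used. At each step, pop the top port and reveal its tail $w$. If $w\notin R$ and $Q(w)$ contains no used vertex, push the chosen ports of $w$ and mark $Q(w)$ as used. The exploration *succeeds* if the stack reaches size $L+1$. It fails if, before that, the stack empties or $L^2$ steps have passed. Let $Z(v)$ be the final used set, so $|Z(v)|\le n^{o(1)}$.

At most two entries of any list are read. So each revealed tail is conditionally uniform on some $W_j$ with at most two vertices removed. For large $n$, the stack size therefore decreases by one with probability at most $3\varepsilon$ and increases by one with probability at least $b$. Comparison with a biased random walk gives success probability at least $1-3\varepsilon/b-o(1)\ge1-4\varepsilon/b$.

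The stack holds at most one port from each generation of the exploration, except that the top generation may contribute two. So success yields a certificate for $v$ inside $Z(v)$, with no arc whose tail is in $R$.

**Two explorations.** Suppose $Q(v)\cap Q(v')=\emptyset$. This holds for all but $n^{1+o(1)}$ pairs. Explore from $v$, resample the lists of the vertices of $Z(v)$, and then explore from $v'$. The second exploration is independent of the first. It agrees with the true exploration from $v'$ unless its used set meets $Z(v)$.

At any step, the probability that $Q(w)$ meets a given set of size $n^{o(1)}$ is at most $n^{-1+o(1)}$. Apply this to the first exploration with the set $Q(v')$, and to the second with the set $Z(v)$. It follows that both $\mathbb P(Z(v)\cap Z(v')\ne\emptyset)$ and the covariance of the two success indicators are at most $n^{-1+o(1)}$.

By Chebyshev's inequality, the number of successes in any given set of starting vertices is whp within $o(n)$ of its mean. This proves (b). It also gives at least $(\rho-\eta+\varepsilon')n$ successful vertices with no pause in $[T,S-1]$, for some constant $\varepsilon'>0$.

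Finally, the expected number of pairs with $Z(v)\cap Z(v')\neq\emptyset$ is at most $n^{1+o(1)}$. So whp no vertex lies in more than $n^{2/3}$ sets $Z(v)$. A set of size at most $n^{1/4}$ then meets only $o(n)$ of them, which proves (a). ∎

## 5. The remaining vertices are subcritical

Call a vertex *good* if it lies in $F$ or has an in-neighbour in $F$, and *bad* otherwise. A subgraph is bad if all its vertices are bad.

Let $\Gamma$ be the set of vertices reachable from good vertices, including the good vertices themselves. For $v\in\Gamma$, let $d(v)$ be the distance from the good vertices to $v$. By Lemma 4(i),
$$N_v[T,L]\le p\,(d(v)+1)\qquad(v\in\Gamma). \tag{4}$$
Let $X$ be the set of vertices that lie on a bad cycle or are reachable from one by a bad path.

**Proposition 10.** There is $\theta>0$ such that the following hold for every sufficiently large constant $K$, with $k=\lceil K\log n\rceil$.

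(a) Whp there is no bad path with $k$ vertices.

(b) The number of vertices within undirected distance two of $X$ is $O_P(1)$. Also $\max_{v\in X\cap\Gamma}d(v)=O_P(1)$.

(c) Whp every in-tree with $k$ vertices contained in $\Gamma$ has at least $\theta k$ good vertices.

*Proof.* Let $A$ be the set of endpoints of walks of length $T$. Let $\mathcal E$ be the event that $|A|\le(\rho+\eta)n$, that all degrees are at most $\log n$, and that Proposition 9(a) holds. By (3), $\mathcal E$ holds whp.

Fix a set $U$ of at most $3k$ vertices. Let $B$ be the set of vertices reachable from $U$ in at most $S$ steps. The arcs with heads in $U$ affect neither $B$ nor the states outside $B$ up to time $S$. Hence $F(B)$ and $A\cup B$ do not depend on those arcs. On $\mathcal E$, for large $n$,
$$|F(B)|\ge(\rho-\eta)n,\qquad|(A\cup B)\setminus F(B)|\le3\eta n. \tag{5}$$

Condition on the initial state and on all arcs with heads outside $U$, and assume (5). The arcs with heads in $U$ remain independent. For $u\in U$:

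- If $u$ is bad, it receives no arc from $F(B)$. The latter event has probability at most $q$, and it is independent of the arcs inside $U$.
- If $u$ is bad and lies in $\Gamma$, it receives an arc from $(A\cup B)\setminus F(B)$, because every vertex of $\Gamma$ ends a walk of length $L>T$. The latter event has probability at most $3c\eta$.

All expectations below are restricted to $\mathcal E$ and bounded in this way.

(a) The expected number of bad paths with $k$ vertices is at most $n(cq)^k$. This tends to zero if $K$ is large.

(b) Call a *configuration* the union of a cycle, a path leading from the cycle to a vertex $x$, and a further path ending at $x$. The paths may be trivial, and the pieces are otherwise disjoint. A configuration with $m$ vertices has $m$ arcs and one of at most $m^2$ shapes. By (a), whp every bad configuration has at most $3k$ vertices. The number $M$ of vertices in bad configurations of at most that size has expectation at most $\sum_m m^3(cq)^m<\infty$. So $M=O_P(1)$, and whp $|X|\le M$.

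Let $v\in X\cap\Gamma$, and take a shortest path to $v$ from the good vertices. All its vertices but the first are bad, and once it enters $X$ it stays in $X$. Its bad part before entering $X$ belongs to a bad configuration. So $d(v)\le M$.

Every vertex within distance two of $X$ lies within undirected distance $M+2$ of a cycle of length at most $M$. For each fixed value of $M$, the expected number of such vertices in $D$ is bounded. This proves (b).

(c) Let $g(U)$ be the number of good vertices of an in-tree $U$. Then $\eta^{g(U)}\le\prod_{u\in U}(\mathbf 1\{u\text{ bad}\}+\eta)$. Using the second bound above at leaves and the first at all other vertices, we get
$$\mathbb E\Bigl[\mathbf 1_{\mathcal E}\sum_{U\subseteq\Gamma,\ |U|=k}\eta^{g(U)}\Bigr]\le na_k.$$
Here $k!\,a_k$ is the total weight of the rooted trees on $[k]$, where each arc has weight $c$, each leaf has weight $(3c+1)\eta$, and each other vertex has weight $q+\eta$.

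Let $y_h$ be the contribution to $\sum_ka_kz^k$ from trees of height at most $h$, with $y_{-1}=0$. Then
$$y_{h+1}=z\bigl[(3c+1)\eta+(q+\eta)(e^{cy_h}-1)\bigr].$$
By (2) and induction, $y_h\le y$ for all $h$. So $a_k\le yz^{-k}$. Define $\theta$ by $\eta^{-\theta}=z^{1/2}$. By Markov's inequality, (c) fails with probability at most $nyz^{-k/2}+o(1)$. This tends to zero if $K$ is large. ∎

## 6. Proof of Theorem 1

Put $\sigma=1-e^{-c\delta/2}$. Take $K$ large enough for Proposition 10 and so that $n(1-\sigma)^{\theta k}\to0$. Set
$$t_1=S+2\kappa k,\qquad t_2=t_1+\kappa^2k .$$
Both times are $O(\log n)$, and hence $o(L)$. We show that whp no vertex of $\Gamma$ pauses in $[t_2,L]$.

### Step 1. Few pauses remain after time $t_1$

Let $v\in\Gamma\setminus X$. By Proposition 10(a) and (4), $N_v[T,L]\le pk$. So $v$ fires at some time in $[S+k,t_1]$.

Consider the last $k$ terms of the walk given by Lemma 4(iii). If they were all bad, they would either form a bad path with $k$ vertices or put $v$ in $X$. So one of them is good, and its firing time in the walk exceeds $T$. Lemma 4(iii) and (4) give
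$$N_v[t_1,L]\le p\qquad(v\in\Gamma\setminus X). \tag{6}$$
By (4) and Proposition 10(b), the vertices of $\Gamma\cap X$ together pause $O_P(1)$ times in $[t_1,L]$.

### Step 2. The network outside $\Gamma$

The set $O=[n]\setminus\Gamma$ consists of bad vertices and receives no arc from $\Gamma$. By the same argument about walks, no vertex of $O\setminus X$ fires from time $k$ on. From then on $O\cap X$ evolves autonomously, with at most $\kappa^{|X|}$ states. So whp the trajectory on $O$ is periodic from time $t_1$, with a period $\alpha_O=O_P(1)$. Put $\Pi=\kappa\alpha_O$.

Let $Y$ consist of the vertices of $\Gamma$ that have an in-neighbour in $O\cap X$, together with their in-neighbours in $\Gamma$. By Proposition 10(b), $|Y|=O_P(1)$. By Step 1, the vertices of $Y$ together pause $O_P(1)$ times in $[t_1,L]$.

### Step 3. Unexposed arcs

For a vertex $v$, let $\mathcal U(v)$ be the set of vertices that have a tight path to $v$, possibly trivial, at some time in $[t_1,t_2]$.

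**Claim.** Whp, for every $v$, either $N_v[t_2,L]=0$ or $\mathcal U(v)$ contains fewer than $\theta k$ good vertices.

*Proof.* Let $W^*=\bigcup_jW^*_j\subseteq R$. This set is determined by the trajectory up to time $S$ and the arcs with tails outside $R$. Condition on the trajectory up to time $S$ and on all arcs with tails outside $W^*$. Call these arcs *visible*. We may assume that $|W^*_j|\ge\delta n$ for all $j$.

The certificates of $W^*$ are visible. So up to time $L$, the vertices of $W_j^*$ fire exactly at the times $t\ge T$ with $t\equiv j$. An arc from $W_j^*$ to $u$ is tight at a time $t\in[S,L]$ exactly when $j=\phi_u(t)$.

Let $\xi_{u,j}$ indicate that $u$ has an in-neighbour in $W_j^*$. Call $(u,j)$ *spent* at time $t$ if $u$ paused at some time $r\in[T,t-1]$ with $r\equiv j$. For $t\le L$, a spent pair has $\xi_{u,j}=0$.

The hidden arcs have their product law, conditioned on reproducing the trajectory up to time $S$. That condition is a conjunction of constraints, each of which fixes a single $\xi_{u,j}$. So the $\xi_{u,j}$ are conditionally independent. Only pairs spent at time $S$ are forced to be $0$. Every other $\xi_{u,j}$ equals $1$ with probability at least $\sigma$.

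Fix $v$, and run the dynamics from time $S$ to time $t_2$. For the update at time $t$, read $\xi_{u,t\bmod\kappa}$ only if $u$ is ready and has no visible firing in-neighbour. If the value read is $0$, then $u$ pauses and the pair becomes spent.

Before the update at each time $t\in[t_1,t_2]$, go through the vertices $u$ that have a visible tight path to $v$. If the pair $(u,\phi_u(t))$ is neither spent nor previously tested, *test* it by reading $\xi_{u,\phi_u(t)}$. The test succeeds if the value is $1$.

A tested variable has either not been read before, or has been read by the dynamics and found to be $1$. So each test succeeds with conditional probability at least $\sigma$. The probability that at least $\theta k$ tests occur and all of them fail is at most $(1-\sigma)^{\theta k}=o(1/n)$.

If a test succeeds at time $t$, there is a tight path from $W^*$ to $v$ at that time. Then $N_v[t,L]=0$ by Lemma 4(ii).

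If no test succeeds, then no hidden tight arc enters the vertices considered at any time. So the procedure considers every vertex of $\mathcal U(v)$. A good vertex pauses at most $p$ times in $[T,L]$, so by (1) its current pair is never spent. Each good vertex of $\mathcal U(v)$ is therefore tested at least once. A union bound over $v$ proves the claim. ∎

### Step 4. Every vertex of $\Gamma$ locks

Let $v\in\Gamma$. By the claim, we may assume that $\mathcal U(v)$ has fewer than $\theta k$ good vertices.

Let $\mathcal C_t$ be the set of vertices that have a tight path to $v$ inside $\Gamma$ at time $t$. Put $U=\bigcup_{t_1\le t\le t_2}\mathcal C_t\subseteq\mathcal U(v)$. The set $U$ is spanned by an in-tree, so $|U|<k$ by Proposition 10(c). By Step 1, its vertices together pause at most $pk+O_P(1)$ times in $[t_1,L]$.

Hence there is $t\in[t_1,t_2-\kappa]$ such that
$$\text{no vertex of $U$ pauses in }[t,t+\kappa-1],\quad\text{and no vertex of $Y$ pauses in }[t,t+\Pi-1].$$
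Indeed, these conditions exclude at most $\kappa pk+O_P(1)$ values of $t$, whereas $t_2-t_1=\kappa pk+\kappa k$. The $O_P(1)$ term does not depend on $v$.

We show that each $u\in\mathcal C_t$ either receives a tight arc from $\mathcal C_t$ at time $t$, or never pauses from time $t$ on.

*Case 1: $u$ has no in-neighbour in $O\cap X$.* Then $u$ is triggered at some time $r\in[t,t+\kappa-1]$ by a vertex $x\in\Gamma$. The path from $u$ to $v$ is still tight at time $r$, so $x\in\mathcal C_r\subseteq U$. Neither $x$ nor $u$ has paused since time $t$. So $x\to u$ was already tight at time $t$.

*Case 2: $u$ has an in-neighbour in $O\cap X$.* Then $u\in Y$, so $u$ is triggered at every time congruent to $\phi_u(t)$ in $[t,t+\Pi-1]$. If some $x\in\Gamma$ supplies one of these triggers, then $x\in Y$, and again $x\to u$ was tight at time $t$. Otherwise $O$ supplies all of them. By periodicity it does so for ever, and $u$ never pauses again.

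Now follow tight arcs backwards from $v$ at time $t$. We obtain either arbitrarily long tight walks, or a tight walk from a vertex that never pauses again. By Lemma 4(ii), $v$ never pauses from time $t$ on.

### Step 5. Conclusion

Whp no vertex of $\Gamma$ pauses in $[t_2,L]$, and $t_2+\Pi\le L$. So the whole state at time $t_2+\Pi$ equals the state at time $t_2$. Consequently
$$\tau\le t_2=O(\log n),\qquad\alpha=\operatorname{lcm}(\kappa,\alpha_O)=O_P(1),$$
and no vertex of $\Gamma$ ever pauses from time $t_2$ on. This proves (c) and the upper bound in (a).

If the giant strong component contained no good vertex, it would lie in $X$, which is too small. So it lies in $\Gamma$, and so does everything reachable from it. This proves (b).

From time $T$ on, the vertices of $F$ never pause and the vertices outside $A$ never fire. Since $|A\setminus F|\le2\eta n$ and $\eta$ was arbitrarily small, (d) follows.

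For the lower bound in (a) we use the following lemma. It also applies to unequal refractory periods. The *mark* of a vertex is its refractory period together with its initial state.

**Lemma 11.** Fix $\varepsilon>0$ and $\Delta$. There is $\gamma>0$ with the following property. Let $V',W\subseteq[n]$ be disjoint sets of size at least $\varepsilon n$. Let $H$ be an in-tree with at most $\gamma\log n$ vertices, in-degrees at most $\Delta$, and prescribed marks of positive probability. Prescribe zero or one additional input for each vertex of $H$. Suppose these data are independent of the marks in $V'$ and of the arcs with heads in $V'$. Then whp $V'$ contains a marked copy of $H$ whose only other incoming arcs are the prescribed inputs, all coming from $W$.

*Proof.* Whp $V'$ has linearly many vertices of each possible mark. Make $\lfloor\sqrt n\rfloor$ attempts, each starting from an unused root with the correct mark. Expose in-neighbourhoods one at a time. Continue only if the in-neighbourhood consists of exactly the required marked, unused vertices of $V'$ and the required number of vertices of $W$.

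Only $o(n)$ vertices are ever used. So each step succeeds with conditional probability at least some constant $h>0$. For small $\gamma$, each attempt succeeds with conditional probability at least $h^{\gamma\log n}\ge n^{-1/4}$. Hence whp some attempt succeeds. ∎

Apply the lemma to a firing leaf followed by a path of delay vertices, with no additional inputs. The last vertex fires exactly once, at a time of order $\log n$. This completes the proof of Theorem 1. ∎

## 7. Unequal refractory periods

Call $p_v+1$ the *period* of $v$, and put $a=p_*+1\ge2$. Under the hypothesis of Theorem 3, the periods $a$, $2a-1$ and $2a$ all occur. Parts (i) and (ii) of Lemma 4 remain valid for arcs between vertices of equal period.

A *train* is an infinite, eventually periodic set of firing times. A *clock* is a train that eventually coincides with a residue class modulo $2a$. The *lag* of a train $x$ whose gaps are at least $2a$ is
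$$\Lambda(x)=1-2a\cdot\operatorname{density}(x).$$
If $x$ is the train of a vertex of period $2a$, then $\Lambda(x)$ is the density of its pauses.

**Lemma 12 (a frequency divider).** Let $x$ be a train with gaps at least $2a$ and $\Lambda(x)>0$. Feed it into a path $v_1\to v_2\to v_3$ whose vertices have periods $2a-1$, $a$ and $2a$. Give $v_1$ one clock and $v_2$ two clocks as additional inputs. The residues of the clocks can be chosen so that, for all initial states, the train of $v_3$ has lag in $(0,\Lambda(x)/2]$.

*Proof.* Write $x=\{x_1<x_2<\cdots\}$. Shift time so that infinitely many $x_i$ are congruent to $a-1$ modulo $2a$. The sequence $y_i=x_i-2ai$ is nondecreasing, and $y_i/x_i\to\Lambda(x)$. Give $v_1$ the clock with residue $a$, and give $v_2$ the clocks with residues $0$ and $1$.

Put $b_m=0$ if $2am+a-1\in x$, and $b_m=1$ otherwise. Maximal runs of zeros correspond to the distinct values of $y_i$ that are congruent to $a-1$ modulo $2a$. There are infinitely many runs, and the sequence $(b_m)$ is eventually periodic. So the number $\nu$ of runs per unit time satisfies
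$$0<\nu\le\Lambda(x)/(2a).$$

*The vertex $v_1$.* It is triggered by its clock at arbitrarily late times. Otherwise it would eventually be triggered at every $x_i$ and be ready throughout every interval $[x_i+2a,x_{i+1}]$. Since $y_i\to\infty$, these intervals meet every residue class modulo $2a$ infinitely often, which is a contradiction.

After a trigger by the clock at time $2am+a$, or by $x$ at time $2am+a-1$, the next trigger is at time $2a(m+1)+a-1+b_{m+1}$. So eventually $v_1$ fires exactly at the times $2am+a+b_m$.

*The vertex $v_2$.* Its inputs eventually arrive at the times $2am$, $2am+1$ and $2am+a+b_m$. A trigger at time $2am+a+b_m$ is followed by one at time $2a(m+1)+b_m$. A trigger at time $2am+e$, with $e\in\{0,1\}$, is followed by one at time $2am+a+b_m$, unless $e=1$ and $b_m=0$. In that case it is followed by one at time $2a(m+1)$.

So eventually $e=b_{m-1}$, and $v_2$ is triggered twice in each block of length $2a$, except that it loses one trigger at the start of each run of zeros. Its train has density $1/a-\nu$, and its gaps eventually lie in $\{a,a+1,2a-1\}$.

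*The vertex $v_3$.* Each of these gaps is less than $2a$, and any two sum to at least $2a$. So $v_3$ eventually responds to exactly every second firing of $v_2$. Its lag is $a\nu$. ∎

Start with a vertex of period $2a-1$ that eventually never pauses, and let it feed a vertex of period $2a$. The resulting train eventually has gaps $4a-2$, so its lag is positive. Append $m$ dividers, and call the result an *$m$-chain*. Its last vertex pauses with density in $(0,2^{-m}]$. Therefore
$$\text{a network containing an $m$-chain has }\alpha\ge2^m. \tag{7}$$

### Proof of Theorem 3(b)

Choose $\varepsilon>0$ so that
$$\mu=\frac{c(1-\varepsilon)}{a(p^*-p_*+1)}>1.$$
Among the first $(1-\varepsilon)n$ vertices, keep those of period $a$, and keep the arcs between them that are tight at time $0$. This is a random digraph with $a$ types, given by the initial states and arranged in a cycle. Its forward and backward branching processes have Poisson$(\mu)$ offspring.

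By [2, Theorem 1], an irreducible finite-type random digraph whose forward and backward branching processes are both supercritical has whp a strong component of linear size. By Lemma 4(ii), the vertices of this component never pause, whatever other inputs they receive. Let $W$ be its most numerous type, and let $V'$ be the last $\varepsilon n$ vertices.

A tight path of at most $a$ vertices of period $a$, fed from $W$, supplies a vertex that never pauses and has any desired initial state. Taking one such vertex for each of the $a$ initial states supplies an input at every time. So an in-tree of bounded size, fed from $W$, supplies a vertex that never pauses and has any desired period and initial state.

Take an $m$-chain whose source and clocks are vertices that never pause. On its attractor, the last vertex $u$ has $2^m-1$ consecutive times without a pause. Use the state at the start of such a stretch as the initial state of the chain.

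Append a vertex $u'$ of period $2a$ with two inputs: an initially tight arc from $u$, and an arc of initial slack $1$ from a vertex of period $2a$ that never pauses. By Lemma 4(i), $u'$ pauses at most once, and not before time $2^m$. It does pause. Otherwise its second input would never trigger it, so $u$ would have to fire every $2a$ steps, contrary to its positive lag. Hence $\tau\ge2^m$.

The whole construction is an in-tree with $O(m)$ vertices and bounded in-degrees, fed from $W$. By Lemma 11, it appears whp for some $m$ of order $\log n$. Together with (7), this proves (b). ∎

### Proof of Theorem 3(a)

Call a vertex *active* if it fires infinitely often. Every out-neighbour of an active vertex is active. Put $\delta=\rho^2/2$.

Count the cycles of length $p^*+1$ that have no other incoming arcs, start with one vertex firing and the others ready, and send an arc to a strong component of size at least $\delta n$ in the rest of $D$. Such cycles are active. The count has expectation bounded away from zero. Its second moment is bounded, because distinct such cycles are disjoint. So with probability bounded away from zero, at least $\delta n$ vertices are active.

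It therefore suffices to show, for each fixed $M$, that the event
$$\mathcal A=\{\alpha\le M,\text{ and at least $\delta n$ vertices are active}\}$$
has probability $o(1)$.

A *gadget* is an in-tree with prescribed periods in which each leaf has one external input. A vertex of period $a$ with a single input eventually copies that input with delay one, whatever its initial state.

Suppose the external inputs are active and have eventual periods at most $M$. Then $M!$ of them, delayed by suitable amounts between $1$ and $M!$, eventually cover all times. A vertex fed by these delayed inputs eventually never pauses. If it has period $2a$, a further delay of at most $2a$ gives a clock with any desired residue.

Build an $m$-chain in this way, with $2^m>M$. There are only finitely many choices of delays. So there are a number $\ell$ and a finite family $\mathcal G$ of gadgets with $\ell$ leaves such that, for any $\ell$ inputs as above, some gadget in $\mathcal G$ forces $\alpha>M$.

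Let $H$ be the disjoint union of $r$ copies of each gadget in $\mathcal G$. Let $Z$ count the embeddings of $H$ in $D$ that have the correct periods and no incident arcs other than the arcs of $H$ and one external input at each leaf.

The mean of $Z$ has order $n^{r|\mathcal G|}$. Disjoint pairs of embeddings contribute $(1+o(1))(\mathbb EZ)^2$ to $\mathbb EZ^2$. Two embedded gadgets that meet have the same root, so the union of an overlapping pair is a forest with fewer than $2r|\mathcal G|$ components. Overlapping pairs thus contribute $O((\mathbb EZ)^2/n)$. Hence $Z/\mathbb EZ\to1$ in $L^2$. This is the standard second-moment argument for tree components [3]. By symmetry,
$$\mathbb P(\mathcal A)=\frac{\mathbb E[Z\mathbf 1_{\mathcal A}]}{\mathbb EZ}+o(1)=\mathbb P(\mathcal A\mid\text{a fixed embedding is present})+o(1).$$

Under this conditioning, $H$ does not influence the rest of the network, and its external inputs are independent uniform vertices of the rest. Condition on the rest as well. For $\mathcal A$ to be possible, the rest must have attractor length at most $M$ and at least $\delta n/2$ active vertices. In that case some gadget in $\mathcal G$ forces $\alpha>M$ with probability at least $(\delta/2)^\ell/|\mathcal G|$, and its $r$ copies are independent. Hence
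$$\limsup_n\mathbb P(\mathcal A)\le\bigl(1-(\delta/2)^\ell/|\mathcal G|\bigr)^r .$$
Letting $r\to\infty$ completes the proof. ∎
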